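\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\KK}{\mathscr K}
\newcommand{\cT}{\mathcal T}
\newcommand{\Sp}{\boldsymbol S_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lipschitz type estimates for functions of commuting dissipative operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which analytic functions satisfy a Lipschitz type estimate on
pairs of commuting maximal dissipative operators. In the Schatten--von Neumann
norm $\Sp$, $1<p<\infty$, every analytic Lipschitz function does, and the same
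is true for pairs of commuting contractions. In the operator norm we describe
the functions in question by an analytic factorization. We also give an
explicit sufficient condition that is strictly weaker than the Besov condition
of Aleksandrov and Peller and that applies to commuting triples as well.
\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

The subject of this paper is the inequality
\begin{equation}\label{main}
\|f(L)-f(M)\|\le c\max_j\|L_j-M_j\|,
\end{equation}
where $L=(L_1,\dots,L_d)$ and $M=(M_1,\dots,M_d)$ are tuples of commuting
maximal dissipative operators and $f$ is analytic in $\C_+^d$. Aleksandrov and
Peller \cite{AP3} proved \eqref{main} in the operator norm for $d=2$ and for
$f$ in the analytic Besov class $(B^1_{\infty,1})_+(\R^2)$. We improve their
theorem in three ways.

\begin{enumerate}
\item For $d=2$ and $1<p<\infty$, inequality \eqref{main} holds in the norm of
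$\Sp$ \emph{if and only if $f$ is a Lipschitz function} (Theorem \ref{thmSp}).
This is our main result.
\item In the operator norm, \eqref{main} holds for a \emph{strictly larger
class} than $(B^1_{\infty,1})_+$, and it holds \emph{for $d=3$} as well as for
$d=2$ (Theorem \ref{thmop}). For $d=4$ the Besov estimate is equivalent to von
Neumann's inequality, up to a constant, for three commuting contractions
(Corollary \ref{corB}). That is an open problem, see \cite{H}, \cite{HW}.
\item For $d=2$ we describe all functions that satisfy \eqref{main} in the
operator norm, together with the best constant $c$ (Theorem \ref{thmdescr}).
\end{enumerate}

Lipschitz functions were shown to be $\Sp$-Lipschitz on self-adjoint operators
in \cite{PS}, and on commuting self-adjoint tuples in \cite{KPSS}; see also
\cite{CMPS}. Operator norm estimates for such tuples and Besov functions are in
\cite{NP}. The case of one contraction or one dissipative operator is treated
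in \cite{KS}, \cite{KPSS}, \cite{AP1} and \cite{AP2}. For commuting
non-self-adjoint pairs the closest results known to us are those of \cite{AP3}
and, for contractions, of Peller \cite{Pe2}. Their Lipschitz type estimates,
including the $\Sp$ estimates of \cite{Pe2}, assume the Besov condition.

In one variable the divided difference is analytic, and this allows one to
transfer self-adjoint estimates through a dilation. The multipliers used for
self-adjoint pairs are not analytic, so we proceed differently. We split the
operator to be estimated into two parts. The first is the compression of an
operator that has $\Sp$ commutators with the dilations, and \cite{KPSS} applies
to it. The second is a Hankel operator, and it is handled by the one-variable
theorem of \cite{PS}.

In \S\,\ref{calc} we fix the functional calculus and reduce all estimates to
bounded operators. The dilation is constructed in \S\,\ref{dil}. Sections
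\ref{aver} and \ref{hank} contain the estimates needed for the splitting, and
the main result is proved in \S\,\ref{princ}. Sections \ref{opnorm} and
\ref{descr} deal with the operator norm and depend only on \S\,\ref{calc}. In
\S\,\ref{contr} we pass to contractions.

\section{\bf Dissipative tuples and functional calculus}\label{calc}

Hilbert spaces are assumed separable. We write $\|\cdot\|_p$ for the norm of
$\Sp$; for $p=\infty$ this is the operator norm. The constant implied by
$\lesssim$ depends only on $p$, $d$ and fixed cut-off functions. Put
$\one=(1,\dots,1)$. The class $\Lip_A(\C_+^d)$ consists of the analytic
functions with $\|f\|_{\Lip}=\max_j\sup|\partial_jf|<\infty$.

A \emph{dissipative tuple} is a tuple $L$ of maximal dissipative operators
whose Cayley transforms $T_j=(L_j-iI)(L_j+iI)^{-1}$ commute. We call it
\emph{regular} if the $L_j$ are bounded and $\im L_j\ge\eps I$ for some
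$\eps>0$, that is, if $\|T_j\|<1$ for all $j$. For a regular tuple, $f(L)$ is
given by the iterated Cauchy integral.

In the general case, let $f\in\Lip_A(\C_+^d)$ and
$\rho(z)=\prod_j(z_j+i)^{-2}$. The substitution $z_j=i(1+\zeta_j)/(1-\zeta_j)$
turns $\rho f$ into a function $g$ with bounded gradient in $\mathbb D^d$. As
$r\to1$, the operators $g(rT)$ converge in norm, uniformly over all tuples $T$
of commuting contractions. For $d\le2$ this follows from And\^o's inequality
\cite{SNF}. For $d\ge3$ it follows by dominated convergence from Hartz's
inequality \cite[Theorem 1.2]{H}: for every polynomial $q$,
\[
\|q(T)\|\lesssim|q(0)|+\int_0^1\sup_{\zeta\in r\mathbb D^d}
\Big|\sum_j\zeta_j\partial_jq(\zeta)\Big|\,\log^{d-3}\frac1{1-r}\,dr .
\]
We denote the limit by $(\rho f)(L)$. It depends continuously on $T$ in the
norm. Put $f(L)=\rho(L)^{-1}(\rho f)(L)$. The domain of this operator contains
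the dense range of $\rho(L)$. For $d=2$ this is the calculus of \cite{AP3}.

We work with quasicommutators. Let $X$ be a bounded operator that maps the
domain of $M_j$ into that of $L_j$, and suppose that $L_jX-XM_j$ extends to an
operator $\Delta_j\in\Sp$ for each $j$. The inequality
\begin{equation}\label{comm}
\|f(L)X-Xf(M)\|_p\le c\max_j\|L_jX-XM_j\|_p
\end{equation}
means that $f(L)X-Xf(M)$ agrees on the range of $\rho(M)$ with an operator $W$
such that $\|W\|_p\le c\max_j\|\Delta_j\|_p$. This agreement is equivalent to
\begin{equation}\label{weak}
(\rho f)(L)X\rho(M)-\rho(L)X(\rho f)(M)=\rho(L)W\rho(M).
\end{equation}
Inequality \eqref{main} is the case $X=I$.

\begin{lem}\label{red}
Let $f\in\Lip_A(\C_+^d)$ and $1<p\le\infty$. If \eqref{comm} holds for all
regular tuples, then it holds with the same $c$ for all dissipative tuples.
\end{lem}

\begin{proof}
Put $L_j^{(n)}=L_j(I-iL_j/n)^{-1}+(i/n)I$ and define $M_j^{(n)}$ likewise.
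These tuples are regular, and
\[
L_j^{(n)}X-XM_j^{(n)}=(I-iL_j/n)^{-1}\Delta_j(I-iM_j/n)^{-1}.
\]
The outer factors are contractions. Hence the operators
$W_n=f(L^{(n)})X-Xf(M^{(n)})$ satisfy $\|W_n\|_p\le c\max_j\|\Delta_j\|_p$, and
so does a weak cluster point $W$. The Cayley transform of $L_j^{(n)}$ is
$\varphi_n(T_j)$, where the M\"obius maps $\varphi_n$ tend to the identity
uniformly near the closed disk. Thus the Cayley transforms converge in norm,
and we can pass to the limit in \eqref{weak}.
\end{proof}

\section{\bf A self-adjoint dilation}\label{dil}

In this section and the next two, $1<p<\infty$ and $L$, $M$ are regular pairs
on a space $\HH$. The operator $X$ is as above, and
$\delta=\max_j\|\Delta_j\|_p$. The construction below comes from Liv\v sic's
theory of commutative vessels; see Shamovich and Vinnikov \cite{SV}. We prove
the properties that we need.

Put $N=L_1+L_2$, $N'=M_1+M_2$, $\Phi=(2\im N)^{1/2}$ and
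$\Phi'=(2\im N')^{1/2}$. Define bounded operators
$\sigma_j,\gamma_j,\sigma_j',\gamma_j'$ by
\begin{equation}\label{vessel}
\begin{aligned}
\Phi\sigma_j\Phi&=2\im L_j,&\qquad \Phi L_j&=\sigma_j\Phi N+\gamma_j\Phi,\\
\Phi'\sigma'_j\Phi'&=2\im M_j,&\qquad
\Phi'M_j^*&=\sigma'_j\Phi'N'^*+\gamma'_j\Phi'.
\end{aligned}
\end{equation}
Then $\sigma_j\ge0$, $\sigma_1+\sigma_2=I$ and $\gamma_1+\gamma_2=0$, and the
same holds with primes. Commutativity gives
\[
\Phi\gamma_j\Phi=i(N^*L_j-L_j^*N),\qquad
\Phi'\gamma_j'\Phi'=i(M_jN'^*-N'M_j^*),
\]
so $\gamma_j$ and $\gamma_j'$ are self-adjoint.

Let $\theta_j(x)=\sigma_jx+\gamma_j$ and $\theta'_j(x)=\sigma'_jx+\gamma'_j$.
On $\KK=L^2(\R;\HH)$ consider $D=-i\,d/ds$ and the Fourier multipliers
$A_j=\theta_j(D)$, $A_j'=\theta_j'(D)$. Since $\theta_1(x)+\theta_2(x)=xI$, and
likewise with primes, $A=(A_1,A_2)$ and $A'=(A_1',A_2')$ are pairs of commuting
self-adjoint operators. The Schwartz functions form a core for each of the four
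operators.

Let $P_G$ be multiplication by the indicator of $G\subset\R$, and let
$P_\pm=P_{\R_\pm}$. If $\im\zeta<0$, then $(\theta_j(x)-\zeta)^{-1}$ is bounded
and analytic in $x\in\C_+$. By the Paley--Wiener theorem, every
$R=(A_j-\zeta)^{-1}$ and every $R=(A_j'-\zeta)^{-1}$ therefore satisfies
\begin{equation}\label{causal}
P_{(a,\infty)}R=P_{(a,\infty)}RP_{(a,\infty)},\qquad
RP_{(-\infty,a)}=P_{(-\infty,a)}RP_{(-\infty,a)},\qquad a\in\R .
\end{equation}

Define $J,J':\HH\to\KK$ by
\[
(Jv)(s)=1_{\R_+}(s)\,\Phi e^{isN}v,\qquad
(J'v)(t)=1_{\R_-}(t)\,\Phi'e^{itN'^*}v .
\]
We have $\frac d{ds}\|e^{isN}v\|^2=-\|\Phi e^{isN}v\|^2$, so $J$ is an
isometry. Similarly, $J'$ is an isometry.

We call $f$ \emph{elementary} if
\begin{equation}\label{elem}
f(z)=\int\frac{d\mu(\zeta)}{(z_1-\zeta_1)(z_2-\zeta_2)},
\end{equation}
where $\mu$ is a finite complex measure on $\{\im\zeta_1=\im\zeta_2=-\eps\}$
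for some $\eps>0$.

\begin{lem}\label{compress}
Let $f$ be elementary and let $Y$ be a bounded operator on $\KK$ with
$P_+YP_-=JXJ'^*$. Then
\[
J\big(f(L)X-Xf(M)\big)J'^*=P_+\big(f(A)Y-Yf(A')\big)P_- .
\]
\end{lem}

\begin{proof}
Let $u$ be a smooth function that equals $Jv$ on $\R_+$ and vanishes near
$-\infty$. By \eqref{vessel}, $P_+(A_j-\zeta)u=J(L_j-\zeta)v$. Applying
$P_+(A_j-\zeta)^{-1}$ and using \eqref{causal}, we obtain
$P_+(A_j-\zeta)^{-1}J=J(L_j-\zeta)^{-1}$. Hence $P_+f(A)J=Jf(L)$. The same
argument for $J'$, $M_j^*$ and $(A_j'-\bar\zeta)^{-1}$ gives, after taking
adjoints, $J'^*f(A')P_-=f(M)J'^*$. Finally, by \eqref{causal}, the right-hand
side of the required identity is unchanged when $Y$ is replaced by $P_+YP_-$.
\end{proof}

We identify an operator-valued kernel $k(s,t)$ with the corresponding integral
operator on $\KK$, whose $\Sp$ norm is written $\|k\|_p$. A kernel given on a
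subset of $\R^2$ is extended by zero. Put
\[
\Lambda_0k=-i(\partial_sk+\partial_tk),\qquad
\Lambda_1k=-i\sigma_1\partial_sk-i(\partial_tk)\sigma_1'+\gamma_1k-k\gamma_1'.
\]
The operator $JXJ'^*$ has the kernel
\begin{equation}\label{kX}
k_X(s,t)=\Phi e^{isN}Xe^{-itN'}\Phi'\quad\text{on}\quad Q=\{s>0>t\}.
\end{equation}
By \eqref{vessel}, on $Q$ we have $\Lambda_0k_X=k_{\Delta_1+\Delta_2}$ and
$\Lambda_1k_X=k_{\Delta_1}$. Thus
\begin{equation}\label{data}
\|\Lambda_0k_X\|_p\le2\delta,\qquad\|\Lambda_1k_X\|_p\le\delta .
\end{equation}

We use the following theorem (\cite[Theorem 5.3]{KPSS}; see also \cite{CMPS}).
\emph{If $B_1,B_2$ are bounded commuting self-adjoint operators, $f$ is
Lipschitz on $\R^2$ and $Y$ is bounded, then
$\|[f(B),Y]\|_p\lesssim\|f\|_{\Lip}\max_j\|[B_j,Y]\|_p$.} Passing to a direct
sum gives the version for two pairs.

\begin{lem}\label{sa}
Let $Y$ be a continuous kernel on $\R^2$ that is smooth on each of finitely
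many closed sectors covering $\R^2$. Suppose that $Y$ and its first derivatives
decay exponentially. Then, for elementary $f$,
\[
\|f(A)Y-Yf(A')\|_p\lesssim\|f\|_{\Lip}
\big(\|\Lambda_0Y\|_p+\|\Lambda_1Y\|_p\big).
\]
\end{lem}

\begin{proof}
Put $Z_1=\Lambda_1Y$ and $Z_2=\Lambda_0Y-\Lambda_1Y$. Integration by parts
gives $(Yu,A_jv)-(YA_j'u,v)=(Z_ju,v)$ for Schwartz functions $u,v$, and hence
on the domains of $A_j'$ and $A_j$. Let $\Pi_n$ and $\Pi_n'$ be the spectral
projections of $A$ and $A'$ for the square $[-n,n]^2$. Apply the quoted theorem
to $\Pi_nY\Pi_n'$, whose quasicommutators are $\Pi_nZ_j\Pi_n'$, and let
$n\to\infty$.
\end{proof}

\section{\bf Averages of kernels}\label{aver}

We are going to extend $k_X$ beyond $Q$ by averaging along the lines
$s-t=\mathrm{const}$, as in extension theorems for Sobolev spaces. Write
$\xi=s-t$ and put
\[
\Omega=\{2s>t,\ s>2t\},\qquad Q_1=\Omega\cap\{s<0\},\qquad
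Q_2=\Omega\cap\{t>0\}.
\]
Up to two rays, $\Omega=Q_1\cup Q\cup Q_2$. On $\Omega$ we have
$\xi/2\le\max\{|s|,|t|\}\le2\xi$.

A \emph{weight} is a smooth real function $\omega$ supported in $[1/3,2/3]$.
For a kernel $k$ on $Q$ define
\begin{align*}
(E_\omega k)(s,t)&=\int\omega(r)\,k(-rs,\,-rs-\xi)\,dr,&&(s,t)\in Q_1,\\
(E'_\omega k)(s,t)&=\int\omega(r)\,k(\xi-rt,\,-rt)\,dr,&&(s,t)\in Q_2,\\
(H_\omega k)(\xi)&=\int\omega(r)\,k(r\xi,\,(r-1)\xi)\,dr,&&\xi>0.
\end{align*}
We also regard $H_\omega k$ as the kernel $(H_\omega k)(s-t)$. For smooth $k$
and for each of these three maps $\cT$, the chain rule gives
\[
\partial_s\cT k=\cT\partial_sk+\cT'(\partial_sk+\partial_tk),\qquad
\partial_t\cT k=\cT\partial_tk+\cT''(\partial_sk+\partial_tk),
\]
where
\[
\begin{array}{c|ccc}
\cT&E_\omega&E'_\omega&H_\omega\\ \hline
\cT'&-E_{(1+r)\omega}&0&-H_{(1-r)\omega}\\
\cT''&0&-E'_{(1+r)\omega}&-H_{r\omega}
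\end{array}
\]
These maps commute with multiplication by constant operators. Therefore
\begin{equation}\label{diff}
\Lambda_0\cT k=(\cT+\cT'+\cT'')\Lambda_0k,\qquad
\Lambda_1\cT k=\cT\Lambda_1k+\sigma_1\cT'\Lambda_0k+(\cT''\Lambda_0k)\sigma_1'.
\end{equation}
What matters here is that the correction terms involve only $\Lambda_0k$ and
the contractions $\sigma_1,\sigma_1'$. The operators $\gamma_1,\gamma_1'$, whose
norms we do not control, produce no corrections.

We need Matsaev's theorem on triangular truncation \cite[Ch.~III]{GK}.
\emph{If $\alpha$ and $\beta$ are real measurable functions, then
multiplication of Hilbert--Schmidt kernels by $1_{\{\alpha(s)>\beta(t)\}}$ is
bounded in the $\Sp$ norm by a constant depending only on $p$.} In particular,
multiplication by $1_\Omega$ is bounded.

Call $k$ \emph{admissible} if it is a continuous $\Sp(\HH)$-valued function on
$\overline Q$ that decays exponentially. The kernels $\Lambda_0k_X$ and
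$\Lambda_1k_X$ are admissible. The norm $\|k\|_p$ is the supremum of the norms
of the compressions of $k$ to finite-dimensional subspaces of $\HH$. So, when
estimating scalar operations on kernels, we may assume that $\dim\HH<\infty$.
Admissible kernels are then Hilbert--Schmidt.

Fix a smooth function $w$ supported in $[1/2,2]$ with
$\sum_{n\in\Z}w(2^{-n}\xi)=1$ for $\xi>0$. Put $I_n=[2^{n-3},2^{n+1})$. Every
point belongs to at most four of these intervals.

\begin{lem}\label{ext}
For admissible $k$, $\ \|E_\omega k\|_p+\|E_\omega'k\|_p\lesssim\|k\|_p$.
\end{lem}

\begin{proof}
The isometry $k(s,t)\mapsto k(-t,-s)^*$ interchanges $E_\omega$ and
$E'_\omega$, so it is enough to treat $E_\omega$. As $1_\Omega$ is a bounded
multiplier, it suffices to estimate the kernel defined by the same formula for
all $s<0$ and $t\in\R$. This kernel equals
\[
\sum_n\int2^{-n}\kappa(2^{-n}s,2^{-n}u)\,k(u,t+u-s)\,du,\qquad
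\kappa(s,u)=1_{\R_-}(s)\,\frac{w(|s|)}{|s|}\,\omega\Big(\frac u{|s|}\Big).
\]
The function $\kappa$ is smooth and supported in $(-I_0)\times I_0$. Write
$\kappa(s,u)=\iint\nu(a,b)e^{ias+ibu}\,da\,db$ with $\nu\in L^1(\R^2)$, and
choose $m\in C_c^\infty(\R)$ equal to $1$ on $[0,4]$. Then the kernel is
\[
\iint\nu(a,b)\sum_nU_{n,a}\,\mathcal M_n(V_{n,b}k)\,da\,db,\qquad
\mathcal M_nK=\int m(r)\,e^{i2^nrD}Ke^{-i2^nrD}\,dr .
\]
Here $U_{n,a}$ and $V_{n,b}$ are multiplication by $e^{ia2^{-n}s}1_{-I_n}(s)$
and $e^{ib2^{-n}s}1_{I_n}(s)$. The row $(U_{n,a})_n$ and the column
$(V_{n,b})_n$ have norms at most $2$. It remains to show that for columns
\begin{equation}\label{stein}
\|(\mathcal M_nK_n)_n\|_p\lesssim\|(K_n)_n\|_p .
\end{equation}
This is a variant of the noncommutative Stein inequality of \cite{PX}. In the
spectral representation of $D$, the map $\mathcal M_n$ multiplies the kernel
$K(x,y)$ by
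\[
\chi(2^n(x-y))=\int\chi'(c)\,1_{\{x-2^{-n}c>y\}}\,dc,\qquad
\chi(v)=\int m(r)e^{irv}\,dr .
\]
Regard the column as a single kernel with row variable $(n,x)$ and column
variable $y$. For each $c$ the indicator is a triangular truncation. Since
$\chi'\in L^1$, inequality \eqref{stein} follows.
\end{proof}

\section{\bf Hankel operators}\label{hank}

The first two lemmas of this section adapt to our setting Peller's description
of Hankel operators of class $\Sp$ and his theorem on the averaging projection
\cite[Ch.~6]{Pe1}.

Put $\hat g(x)=\int g(\xi)e^{-ix\xi}\,d\xi$, so that $\hat g(D)$ has the kernel
$g(s-t)$. For a continuous, exponentially decaying $\Sp$-valued function $g$ on
$(0,\infty)$, let
\[
g_n(\xi)=w(2^{-n}\xi)g(\xi),\qquad
\|g\|_{\mathcal B}=\Big(\sum_{n\in\Z}2^n\|\hat g_n\|^p_{L^p(\Sp)}\Big)^{1/p}.
\]

Let $G,G'\subset\R$ have finite measure and let $1/p+1/p'=1$. Then
\begin{align}
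\|P_G\psi(D)P_{G'}\|_p&\le(|G||G'|)^{1/(2p)}\|\psi\|_{L^p(\Sp)},\label{up}\\
\Big\|\int_G\!\int_{G'}k(s,t)e^{-ix(s-t)}\,dt\,ds\Big\|_{L^p(\Sp)}
&\le2\pi(|G||G'|)^{1/(2p')}\|P_GkP_{G'}\|_p.\label{down}
\end{align}
Indeed, \eqref{up} is clear for $p=\infty$. For $p=1$ it holds because the
kernel is $\frac1{2\pi}\int\psi(x)e^{ixs}e^{-ixt}\,dx$, an integral of
$\psi(x)$ tensored with rank one operators. Interpolation gives \eqref{up}, and
\eqref{down} is its dual.

\begin{lem}\label{proj}
For admissible $k$, $\ \|H_\omega k\|_{\mathcal B}\lesssim\|k\|_p$.
\end{lem}

\begin{proof}
Let $g=H_\omega k$. The substitution $s=r\xi$, $t=(r-1)\xi$ gives
\[
\hat g_n(x)=2^{-n}\iint\kappa(2^{-n}s,2^{-n}t)\,k(s,t)e^{-ix(s-t)}\,ds\,dt,
\qquad\kappa(s,t)=\frac{w(\xi)}\xi\,\omega\Big(\frac s\xi\Big).
\]
This $\kappa$ is smooth and supported in $I_0\times(-I_0)$. Expand it in a
Fourier integral and apply \eqref{down}. We get
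$\|\hat g_n\|_{L^p(\Sp)}\lesssim2^{-n/p}\|P_{I_n}kP_{-I_n}\|_p$. For $n$ in a
fixed class modulo $4$, the operators $P_{I_n}kP_{-I_n}$ are disjoint diagonal
blocks of $k$. Hence $\sum_n\|P_{I_n}kP_{-I_n}\|_p^p\le4\|k\|_p^p$.
\end{proof}

Let $P_l$ denote the projection $P_G$ with $G=\{2^l\le|s|<2^{l+1}\}$. We note
the following implication for a bounded operator $K$ on $\KK$:
\begin{equation}\label{blocks}
\begin{gathered}
\|P_lKP_m\|_p\le2^{(l+m)/(2p)}\sum_{n\ge\max\{l,m\}-1}\|\hat g_n\|_{L^p(\Sp)}
\quad\text{for all }l,m\\
\Longrightarrow\quad\|K\|_p\lesssim\|g\|_{\mathcal B}.
\end{gathered}
\end{equation}
To see this, put $q=\max\{l,m\}$ and write the bound as
\[
2^{-|l-m|/(2p)}\sum_{n\ge q-1}2^{(q-n)/p}\cdot2^{n/p}\|\hat g_n\|_{L^p(\Sp)} .
\]
By Young's inequality, the last sum has $\ell^p$ norm
$\lesssim\|g\|_{\mathcal B}$ as a function of $q$. The $\Sp$ norm of a block
diagonal $l-m=\mathrm{const}$ is the $\ell^p$ norm of the norms of its blocks.
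Summing over the diagonals gives \eqref{blocks}.

\begin{lem}\label{cone}
$\|1_\Omega(s,t)g(s-t)\|_p\lesssim\|g\|_{\mathcal B}$ for bounded $g$ as above.
\end{lem}

\begin{proof}
On the part of $\Omega$ that lies in the block $(l,m)$, only the $g_n$ with
$-1\le n-\max\{l,m\}\le2$ can be nonzero. By Matsaev's theorem and \eqref{up},
the hypothesis of \eqref{blocks} holds up to a constant.
\end{proof}

The next lemma uses the theorem of Potapov and Sukochev \cite{PS}:
\emph{$\|F(B)-F(B')\|_p\lesssim\|F\|_{\Lip}\|B-B'\|_p$ for Lipschitz functions
$F$ on $\R$ and self-adjoint $B,B'$.}

\begin{lem}\label{hankel}
Let $h$ be a continuous operator-valued function on $\R$, smooth on each closed
half-line $\pm\xi\ge0$, such that $h$ and $h'$ decay exponentially. Put
\[
g=-i\sigma_1h'+ih'\sigma_1'+\gamma_1h-h\gamma_1',
\]
and suppose that on $(0,\infty)$ the function $g$ is continuous and
exponentially decaying in $\Sp$. Then, for elementary $f$,
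\[
\big\|P_+\big(f(A)\hat h(D)-\hat h(D)f(A')\big)P_-\big\|_p
\lesssim\|f\|_{\Lip}\|g\|_{\mathcal B}.
\]
\end{lem}

\begin{proof}
We have $\theta_1\hat h-\hat h\theta_1'=\hat g$ and
$\theta_2\hat h-\hat h\theta_2'=-\hat g$. With $\mu$ as in \eqref{elem}, put
$r_j=(\theta_j(x)-\zeta_j)^{-1}$, $r'_j=(\theta'_j(x)-\zeta_j)^{-1}$ and
\[
\Gamma(x)Z=\int\big(r_1r_2Zr_2'-r_1Zr_1'r_2'\big)\,d\mu(\zeta).
\]
The resolvent identity gives
$f(A)\hat h(D)-\hat h(D)f(A')=(\Gamma\hat g)(D)$.

We claim that
\begin{equation}\label{Gamma}
\|\Gamma(x)Z\|_p\lesssim\|f\|_{\Lip}\|Z\|_p,\qquad x\in\R .
\end{equation}
Indeed, let $F(u)=f(u,x-u)$, so that $\|F\|_{\Lip}\le2\|f\|_{\Lip}$.
Differentiating under the integral sign in \eqref{elem}, we see that
$\Gamma(x)Z$ is the upper right entry of
\[
\frac d{d\tau}\bigg|_{\tau=0}
F\begin{pmatrix}\theta_1(x)&\tau Z\\ \tau Z^*&\theta_1'(x)\end{pmatrix}.
\]
So \eqref{Gamma} follows from the Potapov--Sukochev theorem.

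Now put $K=P_+(\Gamma\hat g)(D)P_-$. The operator $(\Gamma\hat g)(D)$ is
obtained from $\hat g(D)$ by multiplying on both sides by resolvents of the
$A_j$ and $A'_j$ and integrating. By \eqref{causal}, $P_lKP_m$ depends only on
$P_{(2^l,\infty)}\hat g(D)P_{(-\infty,-2^m)}$, that is, only on the values
$g(\xi)$ with $\xi>2^l+2^m$. In this block we may therefore replace $g$ by
$\sum_{n\ge\max\{l,m\}}g_n$; the series converges in $L^1$. Apply \eqref{up}
and \eqref{Gamma} to each $\Gamma\hat g_n$, and then use \eqref{blocks}.
\end{proof}

\section{\bf The principal inequality}\label{princ}

\begin{thm}\label{thmSp}
Let $1<p<\infty$ and $f\in\Lip_A(\C_+^2)$. Let $(L_1,L_2)$ and $(M_1,M_2)$ be
pairs of commuting maximal dissipative operators, and let $X$ be a bounded
operator with $L_jX-XM_j\in\Sp$, $j=1,2$. Then
\[
\|f(L_1,L_2)X-Xf(M_1,M_2)\|_p\le C_p\|f\|_{\Lip}\max_j\|L_jX-XM_j\|_p ,
\]
where $C_p$ depends only on $p$. In particular, \eqref{main} holds in $\Sp$.
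\end{thm}

\begin{proof}
By Lemma \ref{red} we may assume that $L$ and $M$ are regular. We may also
assume that $f$ is elementary. Indeed, for $0<\eps<1/2$ put
\[
f_\eps(z)=\big(f(z+i\eps\one)-f(i\eps\one)\big)
(1-i\eps z_1)^{-3}(1-i\eps z_2)^{-3}.
\]
By Cauchy's formula on the lines $\im\zeta_j=-\eps$, this function is
elementary. Since $|1-i\eps z_j|\ge\max\{1,\eps|z_j|\}$ in $\C_+$, we have
$\|f_\eps\|_{\Lip}\le7\|f\|_{\Lip}$. Finally, $f_\eps\to f-f(0)$ locally
uniformly, so $f_\eps(L)X-Xf_\eps(M)\to f(L)X-Xf(M)$ in norm.

Fix a weight with $\int\omega=1$ and $\omega(r)=\omega(1-r)$. Let $k=k_X$ be
the kernel \eqref{kX}, and let $h(\xi)=(H_\omega k)(|\xi|)$. Define
\[
Y(s,t)=\begin{cases}
k(s,t)-h(s-t)&\text{on }Q,\\
(E_\omega k)(s,t)-h(s-t)&\text{on }Q_1,\\
(E'_\omega k)(s,t)-h(s-t)&\text{on }Q_2,\\
0&\text{outside }\Omega .
\end{cases}
\]
The kernel $E_\omega k$ equals $k$ on the ray $s=0$ and equals $h$ on the ray
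$s=-\xi$. The kernel $E_\omega'k$ equals $k$ on the ray $t=0$ and equals $h$ on
the ray $t=\xi$. Hence $Y$ extends to a continuous kernel on $\R^2$. It
satisfies the other hypotheses of Lemma \ref{sa} because $k$ is smooth and
decays exponentially on $\overline Q$ together with its derivatives.

By \eqref{diff}, on each of the three sectors the kernels $\Lambda_0Y$ and
$\Lambda_1Y$ are finite sums of $\Lambda_0k$, $\Lambda_1k$ and their averages,
multiplied by contractions. Thus \eqref{data} and Lemmas \ref{ext}, \ref{proj}
and \ref{cone} give $\|\Lambda_0Y\|_p+\|\Lambda_1Y\|_p\lesssim\delta$. By Lemma
\ref{sa},
\[
\|f(A)Y-Yf(A')\|_p\lesssim\|f\|_{\Lip}\,\delta .
\]

Next, on $(0,\infty)$ the function $g$ of Lemma \ref{hankel} is
$\Lambda_1H_\omega k$. By \eqref{diff}, \eqref{data} and Lemma \ref{proj},
$\|g\|_{\mathcal B}\lesssim\delta$. Hence
\[
\big\|P_+\big(f(A)\hat h(D)-\hat h(D)f(A')\big)P_-\big\|_p
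\lesssim\|f\|_{\Lip}\,\delta .
\]

Finally, $P_+(Y+\hat h(D))P_-=JXJ'^*$. Since $J$ and $J'$ are isometries, the
result follows from Lemma \ref{compress}.
\end{proof}

{\bf Remark.} The hypothesis on $f$ is necessary, as one sees by taking
operators on a one-dimensional space. The theorem fails for $p=\infty$. Indeed,
$f(z)=z_1^{1+i}$ belongs to $\Lip_A(\C_+^2)$ and is not differentiable at $0$,
whereas operator Lipschitz functions on $\R$ are differentiable everywhere by
the Johnson--Williams theorem (see \cite{AP1}).

\section{\bf Estimates in the operator norm}\label{opnorm}

Let $d\ge2$. For $f\in\Lip_A(\C_+^d)$ and $\lambda\in\C_+$ put
\begin{gather*}
\mathfrak m_j(\lambda)=\sup\big\{|\partial_j^2f(z)|:\ z_j=\lambda,\
\im z_l\ge\im\lambda\text{ for }l\ne j\big\},\\
[f]=\max_j\,\sup_{x\in\R}\int_{\C_+}\frac{\im\lambda}{|x-\lambda|^2}\,
\mathfrak m_j(\lambda)\,dA(\lambda),
\end{gather*}
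where $dA$ is area measure. In one variable, $[f]<\infty$ is the half-plane
form of the condition of Arazy, Barton and Friedman \cite{ABF}; see also
\cite{AP1}.

Let $K_m\in[1,\infty]$ be the best constant in the inequality
$\|q(T)\|\le K_m\sup_{\mathbb D^m}|q|$ for polynomials $q$ and $m$ commuting
contractions. By the theorems of von Neumann and And\^o, $K_1=K_2=1$. The Cayley
transform gives $\|q(L)\|\le K_m\|q\|_\infty$ for regular $m$-tuples and
$q\in H^\infty(\C_+^m)$. The idea that localization in frequency gains one
variable over And\^o's theorem is due to Hartz \cite{H}, who used it to bound
$\|q(T)\|$.

\begin{thm}\label{thmop}
Let $d=2$ or $d=3$, or more generally let $K_{d-1}<\infty$. If
$f\in\Lip_A(\C_+^d)$ and $[f]<\infty$, then for all dissipative $d$-tuples
\[
\|f(L)X-Xf(M)\|\le C_dK_{d-1}\big(\|f\|_{\Lip}+[f]\big)\max_j\|L_jX-XM_j\| .
\]
\end{thm}

\begin{proof}
We may assume that $L$ and $M$ are regular and that $\|\Delta_j\|\le1$. Write
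$\nabla G=G(L)X-XG(M)$. Let $n=2d+1$ and $R\ge2\max_j\{\|L_j\|,\|M_j\|\}$.
Taylor's formula for $\tau\mapsto f(z+3i\tau\one)$ at $\tau=R$ gives
\[
f(z)=q(z)+\frac{(-3i)^n}{(n-1)!}\int_0^R\tau^{n-1}
\big((\partial_1+\dots+\partial_d)^nf\big)(z+3i\tau\one)\,d\tau,
\]
where
\[
q(z)=\sum_{m<n}\frac{(-3iR)^m}{m!}
\big((\partial_1+\dots+\partial_d)^mf\big)(z+3iR\one).
\]
By Cauchy's estimates, $|\partial_jq|\lesssim\|f\|_{\Lip}$ on the polydisk
$|z_j|\le R$. So the Taylor coefficients of $q$ satisfy
$|\hat q(\alpha)|\lesssim\|f\|_{\Lip}R^{1-|\alpha|}$ for $\alpha\ne0$. Since
$\|\nabla z^\alpha\|\le|\alpha|(R/2)^{|\alpha|-1}$, we obtain
$\|\nabla q\|\lesssim\|f\|_{\Lip}$.

Every monomial of $(\partial_1+\dots+\partial_d)^n$ is divisible by some
$\partial_j^3$. By symmetry it suffices to treat a monomial
$\partial_1^{a+3}\partial^\beta$, where $\partial^\beta$ acts on
$z'=(z_2,\dots,z_d)$ and $a+|\beta|=n-3$. For $\lambda=s+i\tau$ put
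\[
e_\lambda(z)=(z_1-s+2i\tau)^{-1},\qquad
G_\lambda(z)=e_\lambda(z)^a\,(\partial^\beta\partial_1^2f)(\lambda,z'+3i\tau\one).
\]
Apply Cauchy's formula in the first variable on the line $\im\lambda=\tau$. It
shows that our monomial contributes to $f$ a constant multiple of
\[
F=\int_0^R\!\!\int_\R\tau^{n-1}e_\lambda^2\,G_\lambda\,ds\,d\tau .
\]
This integral converges absolutely and locally uniformly in $\C_+^d$.

To estimate $G_\lambda$, consider the operators
\begin{equation}\label{tri}
\tilde L_j=\begin{pmatrix}L_j&\tau\Delta_j\\0&M_j\end{pmatrix}
=\begin{pmatrix}I&-\tau X\\0&I\end{pmatrix}
\begin{pmatrix}L_j&0\\0&M_j\end{pmatrix}
\begin{pmatrix}I&\tau X\\0&I\end{pmatrix}.
\end{equation}
They commute and $\im\tilde L_j\ge-\tau/2$. Hence
$\|e_\lambda(\tilde L)\|\le1/\tau$. By Cauchy's estimates, the second factor of
$G_\lambda$ is $\lesssim\tau^{-|\beta|}\mathfrak m_1(\lambda)$ on the set
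$\{\im z_l>-\tau,\ l\ge2\}$. It depends on $d-1$ variables only, so
\[
\|G_\lambda(\tilde L)\|\lesssim K_{d-1}\tau^{3-n}\mathfrak m_1(\lambda).
\]
The nonzero entries of $G_\lambda(\tilde L)$ are $G_\lambda(L)$,
$\tau\nabla G_\lambda$ and $G_\lambda(M)$, so each obeys the same bound.

We have $\nabla e_\lambda=-e_\lambda(L)\Delta_1e_\lambda(M)$. The Leibniz rule
therefore gives
$\nabla(e_\lambda G_\lambda e_\lambda)=e_\lambda(L)W_\lambda e_\lambda(M)$,
where
\[
W_\lambda=\nabla G_\lambda-(e_\lambda G_\lambda)(L)\Delta_1
-\Delta_1(e_\lambda G_\lambda)(M),\qquad
\|W_\lambda\|\lesssim K_{d-1}\tau^{2-n}\mathfrak m_1(\lambda).
\]
Consequently,
\[
|((\nabla F)u,v)|\lesssim K_{d-1}\int_{\C_+}\tau\,\mathfrak m_1(\lambda)\,
\|e_\lambda(M)u\|\,\|e_\lambda(L)^*v\|\,dA(\lambda).
\]
Let $\mathcal E$ be the spectral measure of a resolvent self-adjoint dilation
of the single operator $M_1$ (see \cite[\S\,2]{AP3}). Then
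$\|e_\lambda(M)u\|^2\le\int|x-\lambda|^{-2}\,d(\mathcal E(x)u,u)$, whence
\[
\int_{\C_+}\tau\,\mathfrak m_1(\lambda)\|e_\lambda(M)u\|^2\,dA(\lambda)
\le[f]\,\|u\|^2 .
\]
The same holds for $e_\lambda(L)^*v$. The Cauchy--Schwarz inequality now gives
$\|\nabla F\|\lesssim K_{d-1}[f]$.
\end{proof}

We compare this with the Besov class. For $f\in(B^1_{\infty,1})_+(\R^d)$ we have
$\partial_jf=\sum_{n\in\Z}\partial_jf_n$, where $f_n$ has spectrum in
$\{\eta\in[0,\infty)^d:2^{n-1}\le|\eta|\le2^{n+1}\}$, and
$\|f\|_B=\sum_n2^n\|f_n\|_\infty<\infty$; see \cite[\S\,4]{AP3}. On the spectrum
of $f_n$ we have $\eta_1+\dots+\eta_d\ge2^{n-1}$. With Bernstein's inequality
this gives $|\partial_j^2f_n(z)|\le4^{n+1}e^{-2^{n-1}\tau}\|f_n\|_\infty$
whenever $\min_l\im z_l\ge\tau$. Hence
\begin{equation}\label{bes}
\int_0^\infty\sup_{\min_l\im z_l\ge\tau}|\partial_j^2f(z)|\,d\tau\le8\|f\|_B .
\end{equation}
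It follows that $[f]\le8\pi\|f\|_B$. Also $\|f\|_{\Lip}\le2\|f\|_B$. Thus
Theorem \ref{thmop} contains the main theorem of \cite{AP3}.

\medskip

{\bf Example.} The inclusion of classes is strict. Let $t_k=2^{-k}$ and
\[
f(z)=\sum_{k\ge1}t_k\prod_{j=1}^d\Big(\frac{t_k}{z_j-k+it_k}\Big)^3 .
\]
Then $f\in\Lip_A(\C_+^d)$ and
$\mathfrak m_j(\lambda)\le12\sum_kt_k^4|\lambda-k+it_k|^{-5}$. The bound
$|\lambda+i|^{-5}\le(1+\im\lambda)^{-3}|\lambda+i|^{-2}$ and the semigroup
property of the Poisson kernel give
\[
\int_{\C_+}\frac{\im\lambda}{|x-\lambda|^2}\,\frac{dA(\lambda)}{|\lambda+i|^5}
\le\frac\pi{1+x^2}.
\]
By scaling, $[f]\le12\pi\sup_x\sum_kt_k^2/((x-k)^2+t_k^2)<\infty$. On the other
hand, let $z=(k+i\tau)\one$ with $t_k\le\tau\le2t_k$. The $k$th term of
$\partial_1^2f(z)$ has modulus $\gtrsim1/t_k$, and the other terms have a
bounded sum. So the integral in \eqref{bes} diverges, and $f$ is not in the
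Besov class.

\begin{cor}\label{corB}
The inequality $\|f(L)-f(M)\|\le C\|f\|_B\max_j\|L_j-M_j\|$ holds with some
constant $C$ for all $f\in(B^1_{\infty,1})_+(\R^d)$ and all dissipative
$d$-tuples if and only if $K_{d-1}<\infty$. In particular, it holds for $d=3$.
\end{cor}

\begin{proof}
Only necessity remains to be proved. Let $L'$ be a regular $(d-1)$-tuple, and
let $g$ be a bounded function with spectrum in $[0,b]^{d-1}$. Put
\[
f(z)=g(z_1,\dots,z_{d-1})e^{ibz_d},\qquad L=\big(L',\tfrac ibI\big),\qquad
M=\big(L',\tfrac{i+\pi}bI\big).
\]
Then $\|f\|_B\lesssim b\|g\|_\infty$ and $f(L)-f(M)=2e^{-1}g(L')$. Hence
$\|g(L')\|\lesssim C\|g\|_\infty$. Passing to the limit in Fej\'er means extends
this to all $g\in H^\infty(\C_+^{d-1})$. The Cayley transform now gives
$K_{d-1}\lesssim C$.
\end{proof}

\section{\bf A description of operator Lipschitz functions}\label{descr}

The next theorem extends to two variables the description of analytic operator
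Lipschitz functions in terms of Haagerup tensor products (see \cite{KS} and
\cite[\S\,3.9]{AP1}). Its proof uses the standard separation argument for the
Haagerup norm.

\begin{thm}\label{thmdescr}
Let $f\in\Lip_A(\C_+^2)$ and $c\ge0$. The following are equivalent:

{\rm(a)} inequality \eqref{main} holds in the operator norm for all dissipative
pairs;

{\rm(b)} inequality \eqref{comm} holds with $p=\infty$ for all dissipative
pairs;

{\rm(c)} there are analytic functions $a_{j,n}$, $b_{j,n}$ on $\C_+^2$ such that
$\sum_{j,n}|a_{j,n}|^2\le1$, $\sum_{j,n}|b_{j,n}|^2\le1$ and
\[
f(z)-f(w)=c\sum_{j=1}^2(z_j-w_j)\sum_{n\ge1}a_{j,n}(z)b_{j,n}(w).
\]
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a), and let $L$ and $M$ be regular. For small
$\tau$ the pair \eqref{tri} is dissipative. Applying (a) to this pair and to
$L\oplus M$, we get \eqref{comm}. Now (b) follows from Lemma \ref{red}.

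Assume (c). For regular pairs,
$f(L)X-Xf(M)=c\sum_{j,n}a_{j,n}(L)\Delta_jb_{j,n}(M)$. By And\^o's dilation
theorem, the row $(a_{j,n}(L))$ and the column $(b_{j,n}(M))$ are contractions.
Together with Lemma \ref{red} this gives (b).

Assume (b). By passing to a direct sum, we may apply it to pairs that act on
different spaces. Let $Z$ and $W$ be disjoint finite subsets of $\C_+^2$. Let
$\mathcal U$ be the set of functions on $Z\times W$ given by finite sums
$\sum(z_j-w_j)a_{j,n}(z)b_{j,n}(w)$, with $a_{j,n}$ and $b_{j,n}$ bounded as in
(c). This set is convex and balanced. We claim that $f(z)-f(w)$ lies in
$c\,\overline{\mathcal U}$.

Let $\ell$ be a linear functional with $|\ell|\le1$ on $\mathcal U$. Write
$\ell_j(a,b)=\ell\big((z_j-w_j)a(z)b(w)\big)$. For finite families in
$H^\infty(\C_+^2)$, the functions
\[
(z,w)\mapsto\tfrac12\sum|a_{j,n}(z)|^2+\tfrac12\sum|b_{j,n}(w)|^2
-\sum|\ell_j(a_{j,n},b_{j,n})|
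\]
form a convex cone, and each has a nonnegative supremum over
$\C_+^2\times\C_+^2$. By the Hahn--Banach theorem, some state on the bounded
continuous functions is nonnegative on this cone. Let $\mu$ and $\nu$ be its
marginals. Replacing $(a,b)$ by $(ra,b/r)$ and optimizing in $r$, we obtain
\[
|\ell_j(a,b)|\le\mu(|a|^2)^{1/2}\nu(|b|^2)^{1/2},\qquad j=1,2 .
\]

Add to $\mu$ and $\nu$ positive masses at the points of $Z$ and $W$, of total
mass $\eps$ in each case. Then
\[
\|\alpha\|^2=\inf\{\mu(|a|^2):\ a\in H^\infty(\C_+^2),\ a|_Z=\alpha\}
\]
is a Hilbert norm on $\C^Z$, and $\nu$ gives such a norm on $\C^W$. On both
spaces multiplication by $(z_j-i)/(z_j+i)$ is a contraction. Let $M_j$ be
multiplication by the $j$th coordinate on $\C^W$. Let $L_j$ be the transpose of
the corresponding multiplication on $\C^Z$. These are dissipative pairs. Define
$X:\C^W\to(\C^Z)^*$ by $(X\beta)(\alpha)=\ell(\alpha(z)\beta(w))$. Then
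$\|L_jX-XM_j\|\le1$, and (b) gives
\[
|\ell(f(z)-f(w))|=\big|\big((f(L)X-Xf(M))1\big)(1)\big|\le c(1+\eps).
\]
Since $\eps$ is arbitrary, the claim follows.

Choose increasing sequences of disjoint finite sets $Z_m$, $W_m$ whose unions
are dense in $\C_+^2$. The claim provides rows $a_j^{(m)}$ and columns
$b_j^{(m)}$, bounded as in (c), for which the identity in (c) holds on
$Z_m\times W_m$ with error at most $1/m$. In an ultrapower $\mathscr E$ of
$\ell^2$ they define functions $b_j:\C_+^2\to\mathscr E$ and
$a_j:\C_+^2\to\mathscr E^*$ with the same bounds. These functions are analytic,
because the local power series converge uniformly in $m$. The identity holds for
them on a dense set, hence everywhere. Taking coordinates in an orthonormal
basis of the separable space spanned by the values of $b_1$ and $b_2$, we
obtain (c).
\end{proof}

{\bf Remark.} In one variable, these conditions are equivalent to the operator
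Lipschitz property on $\R$ (see \cite{AP2}). We do not know whether in two
variables they follow from \eqref{main} for commuting self-adjoint pairs. We
also do not know whether Theorem \ref{thmSp} holds for triples.

\section{\bf Functions of commuting contractions}\label{contr}

The following consequence of Theorem \ref{thmSp} removes the Besov hypothesis
from the $\Sp$-Lipschitz estimate of \cite[\S\,6]{Pe2} when $1<p<\infty$.

\begin{thm}
Let $1<p<\infty$, and let $f$ be analytic in $\mathbb D^2$ with
$\|f\|_{\Lip}=\max_j\sup|\partial_jf|<\infty$. If $T=(T_1,T_2)$ and
$R=(R_1,R_2)$ are pairs of commuting contractions and $X$ is bounded, then
\[
\|f(T)X-Xf(R)\|_p\le C_p\|f\|_{\Lip}\max_j\|T_jX-XR_j\|_p .
\]
\end{thm}

\begin{proof}
By And\^o's inequality, $f(rT)\to f(T)$ in norm as $r\to1$. So we may assume
that the contractions are strict. Let $\delta$ be the maximum on the right, let
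$W=f(T)X-Xf(R)$, and put $q(\zeta)=(1-\zeta_1)(1-\zeta_2)$.

Let $L$ and $M$ be the regular pairs whose Cayley transforms are $T$ and $R$.
For $X'=q(T)Xq(R)$ we have
\[
L_jX'-X'M_j=2i(I-T_j)^{-1}q(T)\,(T_jX-XR_j)\,q(R)(I-R_j)^{-1},
\]
and this operator has $\Sp$ norm at most $8\delta$. The function
$f\big(\frac{z_1-i}{z_1+i},\frac{z_2-i}{z_2+i}\big)$ has Lipschitz norm at most
$2\|f\|_{\Lip}$ on $\C_+^2$. Theorem \ref{thmSp} therefore gives
$\|q(T)Wq(R)\|_p\lesssim\|f\|_{\Lip}\delta$.

For $\alpha\in\mathbb T^2$, apply this to the pairs $(\alpha_jT_j)$,
$(\alpha_jR_j)$ and to the function
$f(\bar\alpha_1\zeta_1,\bar\alpha_2\zeta_2)$. We obtain
\[
\|q(\alpha_1T_1,\alpha_2T_2)\,W\,q(\alpha_1R_1,\alpha_2R_2)\|_p
\lesssim\|f\|_{\Lip}\,\delta .
\]
The operator on the left is a polynomial in $\alpha$ with constant term $W$.
Averaging over $\mathbb T^2$ completes the proof.
\end{proof}

\end{document}
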